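# Constructibility from the failure of excluded middle, and the friends of IKP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Heyting-valued model over ZFC that refutes excluded middle satisfies $V=L$. More generally, we determine $L$ in all such Heyting-valued models, whether or not they refute excluded middle, and show that it contains every ordinal. We use this to strengthen the separations in Lubarsky's *IKP and Friends* and to answer his Questions 1 and 2, over theories much stronger than IKP. We also answer his Question 4: IZF with Replacement does not prove $\Delta_0$ Bounding.

## 1. Introduction

IKP is intuitionistic Kripke–Platek set theory with Infinity. IZF is intuitionistic ZF formulated with Collection. IZF⁻ is IZF without Power Set, and $\mathrm{IZF_{Rep}}$ is IZF with Replacement in place of Collection. ZFC⁻ is ZFC without Power Set, formulated with Collection and the well-ordering principle. Our metatheory is ZFC.

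An ordinal is a transitive set of transitive sets, and $L_\alpha=\bigcup_{\beta\in\alpha}\operatorname{def}(L_\beta)$. LEM is the sentence $\forall p\subseteq1\,(0\in p\vee0\notin p)$. Over IZF⁻ it implies every instance of excluded middle.

Lubarsky [6] studied the following principles. Formulas may have parameters.

- **$\Sigma_1$-DC.** For $\varphi\in\Sigma_1$: if $\forall x\exists y\,\varphi(x,y)$, then some function $f$ on $\omega$ satisfies $\forall n\,\varphi(f(n),f(n+1))$.
- **$\Pi_2$-Refl.** For $\varphi\in\Delta_0$: if $\forall x\exists y\,\varphi(x,y)$, then every set is contained in a set $B$ with $\forall x\in B\,\exists y\in B\,\varphi(x,y)$.
- **Res** (resolvability). There is a $\Delta_1$ function $f$ on a linearly ordered $\Delta_1$ class of ordinals with $V=\bigcup\operatorname{ran}f$. Linearity means $\alpha\in\beta\vee\alpha=\beta\vee\beta\in\alpha$.

Refl is the second scheme for arbitrary formulas. RDC is the first scheme for arbitrary formulas, relativized to any definable class and with a prescribed starting point.

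By $\neg\Sigma_1$-DC and $\neg\Pi_2$-Refl we mean the negation of the universal closure of one instance. By $\neg$Res we mean the scheme saying that no $\Sigma_1$ formula, with any parameters, defines a function $f$ whose domain is a linearly ordered class of ordinals and for which $V=\bigcup\operatorname{ran}f$. In particular this excludes $\Delta_1$ resolutions.

### Previous results

All three principles hold in classical $\mathrm{KP}+V=L$. Lubarsky [6, §4] constructed three models of $\mathrm{IKP}+V=L$:

1. a model of $\mathrm{Res}+\neg\Sigma_1$-DC;
2. a model of $\Pi_2\text{-Refl}+\neg\Sigma_1\text{-DC}+\neg\mathrm{Res}$;
3. a model that does not satisfy $\Pi_2$-Refl, although it satisfies its double negation.

He asked whether $\mathrm{IKP}+V=L$ is consistent with $\Sigma_1\text{-DC}+\neg\mathrm{Res}$ (Question 1) and with $\neg\Pi_2$-Refl (Question 2). He also asked whether $\mathrm{IZF_{Rep}}$ proves $\Delta_0$ Bounding (Question 4), noting that the argument of Friedman and Ščedrov [1] gives the unprovability of $\Pi_1$ Bounding.

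Later work concerns the extent of intuitionistic $L$, which was introduced in [5]. Matthews and Rathjen [7] developed $L$ over IKP. Wang proved the following.

- If there are two incomparable ordinals, then $\mathrm{Ord}\subseteq L$ is equivalent to $V=L$ [8]. That paper records the provability of $\mathrm{Ord}\subseteq L$ as open.
- A specially constructed realizability model, in which every set is subcountable, satisfies $\mathrm{CZF}+V=L$ [9].
- For each fixed set $x$, some Heyting-valued model satisfies $\mathcal P(\check x)\in L$ [10].

I know of no earlier answer to the three questions.

### New results

**Theorem 1.** If ZF is consistent, so are the following theories:

- **(a)** $\mathrm{IZF}+V=L+\mathrm{RDC}+\mathrm{Refl}+\neg\mathrm{Res}$;
- **(b)** $\mathrm{IZF}+V=L+\mathrm{Refl}+\neg\Sigma_1\text{-DC}+\neg\mathrm{Res}$;
- **(c)** $\mathrm{IZF}^-+V=L+\neg\Pi_2\text{-Refl}$.

Part (a) answers Question 1. Part (b) strengthens Lubarsky's second separation from IKP to IZF, and from $\Pi_2$-Refl to Refl. Part (c) answers Question 2: it turns his third result into a refutation, in the presence of full Separation and Collection.

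These results rest on a coding method that puts all sets into $L$ at once. It needs no special choice of Heyting algebra.

**Theorem 2.** For every complete Heyting algebra $H$,
$$V^H\models\forall x\,\big(x\in L\leftrightarrow(\mathrm{LEM}\to x\in L)\big).$$
Hence $V^H$ satisfies $\mathrm{Ord}\subseteq L$ and $\neg\mathrm{LEM}\to V=L$. If $V\neq L$ in the ground model, then $V=L$ and $\neg\mathrm{LEM}$ have the same truth value in $V^H$.

For example, the topological model over $\mathbb R$ satisfies $V=L$, whatever large cardinals the ground model contains.

**Theorem 3.** If ZF is consistent, then $\mathrm{IZF_{Rep}}$ does not prove $\Delta_0$ Bounding, and hence does not prove IKP.

We do not decide whether IZF proves $\Pi_2$-Refl or $\mathrm{Ord}\subseteq L$.

## 2. Coding sets into $L$

In this section we work in IKP and assume that $\Omega=\{p:p\subseteq1\}$ is a set. We abbreviate LEM to $\ell$; it is a $\Delta_0$ statement about $\Omega$. Write $\alpha^+=\alpha\cup\{\alpha\}$, and put $x|p=\{y\in x:0\in p\}$ for $p\in\Omega$.

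Recall that $\operatorname{def}(X)$ consists of the subsets of $X$ definable over $(X,\in)$ from a finite list of parameters in $X$. Let $\operatorname{def}_0(X)$ consist of those definable without parameters. We use these standard facts [5, 7].

**(L1)** The operations $\operatorname{def}$, $\operatorname{def}_0$ and $\alpha\mapsto L_\alpha$ are $\Sigma$-definable and provably total. Each $L_\alpha$ is transitive, the map $\alpha\mapsto L_\alpha$ preserves unions, and $L_{\alpha^+}=\operatorname{def}(L_\alpha)$. In particular $L_\alpha\in L$ for every ordinal $\alpha$, whether or not $\alpha\in L$.

**(L2)** $L$ satisfies IKP [7, Theorem 5.7]. Since $\Sigma$ formulas persist upwards, $L$ is closed under every $\Sigma$ operation that is provably total in IKP. This includes $\Delta_0$ separation and operations defined by $\Sigma$ recursion.

By $\Sigma$ Collection, every set $X\subseteq L$ is contained in some $L_\gamma$. So if $X$ is also defined by a $\Delta_0$ formula with parameters in $L$, then $X\in L$. For instance, each $p\in\Omega$ is an ordinal with $L_p=p$, and therefore $\Omega\in L$.

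**Definition.** A *free family* is a function $(\xi_j)_{j\in J}$ in $L$, with ordinal values, such that:

- **(F1)** each $L_{\xi_j}$ is inhabited, and every member of $\operatorname{def}(L_{\xi_j})$ is empty or inhabited;
- **(F2)** $L_{\xi_i}\in\operatorname{def}_0(L_{\xi_j})$ implies $i=j$.

Fix a free family. A *subsingleton* is a set any two of whose members are equal. For a subsingleton $s\subseteq J$ and a set $C$ of such subsingletons, put
$$\eta_s=\bigcup_{j\in s}\xi_j,\qquad P_s=L_{\eta_s}=\bigcup_{j\in s}L_{\xi_j},\qquad\gamma(C)=\bigcup_{s\in C}\eta_s^+ .$$
Then $P_s$ is inhabited if and only if $s$ is, and $L_{\gamma(C)}=\bigcup_{s\in C}\operatorname{def}(P_s)$.

The next lemma is the key step. It uses the fact that a definition with a parameter witnesses that the structure is inhabited.

**Lemma 4.** Suppose $L_{\gamma(C)}\subseteq L_{\gamma(C')}$. Then every $s\in C$ is empty, or inhabited, or a subset of a member of $C'$.

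*Proof.* We have $P_s\in\operatorname{def}(P_{s'})$ for some $s'\in C'$. Take a definition witnessing this. The number of its parameters is a natural number, so it is positive or zero.

If it is positive, then $P_{s'}$ is inhabited, so $s'=\{j\}$ for some $j$. By (F1), $P_s$ is empty or inhabited, and the same follows for $s$.

If it is zero, let $i\in s$. Then $P_s=L_{\xi_i}$ is an inhabited subset of $P_{s'}$, so again $s'=\{j\}$ for some $j$. Now $L_{\xi_i}\in\operatorname{def}_0(L_{\xi_j})$, so $i=j$. Thus $s\subseteq s'$. ∎

Call $I\in L$ *coded* if there is a function $e:I\to\mathrm{Ord}$ in $L$ such that
$$L_{e(i)}\subseteq L_{e(j)}\ \to\ (i=j\vee\ell).$$

**Lemma 5.** If $J$ has decidable equality and indexes a free family, then $J$ is coded.

*Proof.* Let $C_j=\{\{j\}|p:p\in\Omega\}$ and $e(j)=\gamma(C_j)$. Then $e\in L$ by (L2). Suppose $L_{e(i)}\subseteq L_{e(j)}$ and $i\ne j$. If $\{i\}|p$ is contained in a member of $C_j$, it is empty. So by Lemma 4 every $\{i\}|p$ is empty or inhabited, which is $\ell$. ∎

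The way we recover a subset from an antichain follows Wang [8, 9].

**Lemma 6.** If $I$ is coded and $u\subseteq I$ is any set, then $\{i\in I:i\in u\vee\ell\}\in L$.

*Proof.* Let $\alpha=\bigcup_{j\in u}e(j)^+$. If $i\in u$, then $L_{e(i)}\in L_\alpha$. Conversely, if $L_{e(i)}\in L_\alpha$, then $L_{e(i)}\subseteq L_{e(j)}$ for some $j\in u$, so $i\in u\vee\ell$. The set in question is therefore
$$\{i\in I:L_{e(i)}\in L_\alpha\vee\ell\}.$$
It belongs to $L$ by (L2), because $I$, $e$, $L_\alpha$ and $\Omega$ do. ∎

## 3. Heyting-valued models of $V=L$

Let $M$ be $V$ or a transitive set model of ZFC⁻. Let $H\in M$ be a complete Heyting algebra with $0\ne1$. A *name* is a set of pairs $(u,h)$, where $u$ is a name and $h\in H$. The model $M^H$ consists of the names in $M$, with the usual truth values $\|\varphi\|$. In particular,
$$\|\exists v\in x\,\varphi(v)\|=\bigvee_{(u,h)\in x}h\wedge\|\varphi(u)\|,\qquad\|\forall v\in x\,\varphi(v)\|=\bigwedge_{(u,h)\in x}\big(h\to\|\varphi(u)\|\big).\tag{1}$$
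Atomic values are defined recursively from (1), reading $x\in y$ as $\exists v\in y\,(x=v)$ and $x=y$ as $x\subseteq y\wedge y\subseteq x$.

The model $V^H$ satisfies IZF [4], and the same verification shows that $M^H$ satisfies IZF⁻. Collection needs no cumulative hierarchy: for each $(u,h)\in x$ and each element of $H$ of the form $\|\varphi(u,y)\|$, collect in $M$ a name $y$ giving that value.

The names $\{(\emptyset,p)\}$, for $p\in H$, represent all subsets of $1$. So $\Omega$ is a set in $M^H$, and
$$\|\ell\|=\bigwedge_{p\in H}(p\vee\neg p).$$

Let $\check a=\{(\check b,1):b\in a\}$. A $\Delta_0$ statement about check names has value $1$ if it is true and $0$ if it is false. Hence $\Sigma$ statements true in $M$ have value $1$, and the provably total $\Sigma$ operations of IKP commute with $a\mapsto\check a$. In particular $\|\check a\in L\|=1$ for $a\in L^M$. It also follows that the check name of a classical free family in $L^M$ is a free family in $M^H$, and its index set has decidable equality. We omit checks when arguing inside $M^H$.

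Say that $M$ has *long free families* if every ordinal of $M$ indexes a free family in $L^M$.

**Lemma 7.** $V$ has long free families. So does every transitive $M\models\mathrm{ZFC}^-$ of height $\omega_3^L$.

*Proof.* Work in $L$, and let $\lambda\ge\omega_2$ be regular. For $\xi<\lambda$ of cofinality $\omega_1$, the set $\{\eta<\xi:L_\eta\in\operatorname{def}_0(L_\xi)\}$ is countable. It is therefore contained in some ordinal $g(\xi)<\xi$. By Fodor's lemma, $g$ has a constant value $\beta$ on a set $S$ of size $\lambda$. All members of $S$ exceed $\beta$.

If $\eta<\xi$ are in $S$, then $L_\eta\notin\operatorname{def}_0(L_\xi)$. Also $L_\xi\notin\operatorname{def}_0(L_\eta)$, since $L_\xi\not\subseteq L_\eta$. So $S$ gives a free family of length $\lambda$.

Free families can be reindexed along constructible injections, which proves the first claim. For the second, take $\lambda=\omega_2$. The family and the necessary injections then lie in $L_{\omega_3}$. ∎

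**Proposition 8.** If $M$ has long free families and $\|\ell\|=0$, then $M^H\models V=L$.

*Proof.* Let $x$ be a name. In $M$, list $x$ and all names occurring hereditarily in it as $(x_i)_{i<\kappa}$, with $x_0=x$. Allowing repetitions, we may assume that $\kappa$ exceeds the rank $r_i$ of every $x_i$. Let
$$R=\{((r_i,i,j)^{\vee},h):(x_i,h)\in x_j\},$$
where $^\vee$ denotes the check name. Inside $M^H$ we then have a sequence $(x_i)_{i\in\kappa}$ and a set $R\subseteq\kappa^3$ such that
$$x_j=\{x_i:(r_i,i,j)\in R\},\qquad(\beta,i,j)\in R\ \to\ \beta=r_i\in r_j.\tag{2}$$

Argue in $M^H$. By Lemma 5 the set of triples $\kappa^3$ is coded. Since $\neg\ell$ holds, Lemma 6 gives $R\in L$. By $\Sigma$ recursion on $\alpha$, define functions $F(\alpha,\cdot)$ on $\kappa$ by
$$F(\alpha,j)=\{F(\beta,i):\beta\in\alpha,\ (\beta,i,j)\in R\}.$$
Induction on $r_j$, using (2), gives $F(r_j,j)=x_j$. Hence $x=F(r_0,0)\in L$ by (L2). ∎

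## 4. Proof of Theorem 1(a) and (b)

**Proposition 9.** If $\|\ell\|=0$, then $V^H\models\mathrm{IZF}+V=L+\mathrm{Refl}+\neg\mathrm{Res}$.

*Proof.* Lemma 7 and Proposition 8 give $V=L$.

*Reflection.* Fix $\varphi$ with name parameters, and a name $A$. Since $H$ is a set, there is a limit ordinal $\theta$ with $A\in V_\theta$ such that, for each name $x\in V_\theta$, every value $\|\varphi(x,y)\|$ is attained by a name $y\in V_\theta$. Let $B=\{(x,1):x\in V_\theta\text{ is a name}\}$. Then $\|A\subseteq B\|=1$, and by (1),
$$\|\forall x\exists y\,\varphi\|\le\|\forall x\in B\,\exists y\in B\,\varphi\|.$$

*Failure of resolvability.* Let $\psi$ be $\Delta_0$ and let $z$ be a name. Let $b$ be the value of the statement that $\exists w\,\psi(\alpha,y,w,z)$ defines a function $\alpha\mapsto y$, on a linearly ordered class of ordinals, whose values cover $V$.

Take an infinite cardinal $\mu\ge|H|+|\mathrm{TC}(\{z\})|$, and let $\nu$ be its cardinal successor. Then $b$ is the join of the values
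$$c=b\wedge\|\psi(\alpha,y,w,z)\wedge\check\nu\in y\|,$$
where $\alpha,y,w$ range over names. Fix such names. We show that $c\le p\vee\neg p$ for every $p\in H$. This gives $c=0$, and hence $b=0$.

Choose a large $V_\Theta$ that correctly computes the values of $\Delta_0$ formulas. Choose $X\prec V_\Theta$ of size $\mu$ such that $X$ contains $\alpha,y,w$ and the algebra $H$, and such that $H\cup\mathrm{TC}(\{z\})\subseteq X$. Fix $p\in H$. For names $x\in X$ define recursively
$$x^p=\{(u^p,h):(u,h)\in x,\ u\in X\}\ \cup\ \{(u,h\wedge p):(u,h)\in x\}.$$
We need three properties.

**(i)** $p\le\|x^p=x\|$, and $\|z^p=z\|=1$.

Both follow by induction on names. The second uses $\mathrm{TC}(\{z\})\subseteq X$.

**(ii)** $\|\chi(\vec x^{\,p})\|=\|\chi(\vec x)\|$ for $\Delta_0$ formulas $\chi$ and names $\vec x\in X$.

Consider a quantifier bounded by $x\in X$, with matrix $\chi$. Let $d$ be the value of the quantified formula at the original names. Since $H\subseteq X\prec V_\Theta$, every pair $(h,\|\chi(u,\vec x)\|)$ with $(u,h)\in x$ is already obtained from some $u\in X$. So, by the induction hypothesis, the first part of $x^p$ contributes exactly $d$ in (1).

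By (i), the second part contributes $p\wedge d$ to an existential quantifier and $p\to d$ to a universal one. The total is $d\vee(p\wedge d)=d$ or $d\wedge(p\to d)=d$. This calculation proves (ii) first for atomic formulas, by induction on pairs of names, and then for all $\Delta_0$ formulas.

**(iii)** $\|\check\nu\in x^p\|\le p$.

Put $\rho(x)=\sup\{\rho(u)+1:(u,h)\in x,\ u\in X\}$. Since $|X|=\mu$, we have $\rho(x)<\nu$. We show by induction that $\|\check\eta\in x^p\|\le p$ whenever $\eta\ge\rho(x)$. The second part of $x^p$ contributes at most $p$. For $u^p$ in the first part we have $\rho(u)<\eta$, so
$$\|\check\eta=u^p\|\le\|\rho(u)^\vee\in u^p\|\le p.$$

Now (i) and (ii) give $c\le\|\psi(\alpha^p,y^p,w^p,z)\|$. Linearity therefore gives
$$c\le\|\alpha\in\alpha^p\|\vee\|\alpha^p\in\alpha\|\vee\|\alpha=\alpha^p\|.$$
The first two terms are at most $\neg p$, by (i). For the third, functionality and (iii) give
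$$c\wedge\|\alpha=\alpha^p\|\le\|y=y^p\|\wedge\|\check\nu\in y\|\le p.$$
Thus $c\le p\vee\neg p$. ∎

We use two topologies on $\omega$:
$$H_1=\{\emptyset\}\cup\{[n,\omega):n<\omega\},\qquad H_2=\{\emptyset\}\cup\{\text{cofinite sets}\}.$$
In both, any two nonzero elements have nonzero meet, while the meet of all nonzero elements is $0$. Hence $\neg p=0$ for $p\ne0$, and $\|\ell\|=0$. So Proposition 9 applies to both.

**Proof of (a).** We check RDC in $V^{H_1}$. Every nonempty subset of $H_1$ has a largest element, so the value of an existential statement is attained by a name. Let $b$ be the value of
$$\psi(a)\wedge\forall x\,\big(\psi(x)\to\exists y\,(\psi(y)\wedge\varphi(x,y))\big).$$
For each name $x$ with $b\le\|\psi(x)\|$ there is a name $y$ with $b\le\|\psi(y)\wedge\varphi(x,y)\|$. Dependent choice in $V$ gives a sequence of such names starting at $a$. The canonical name for this sequence satisfies the conclusion of RDC with value at least $b$. ∎

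**Proof of (b).** In $V^{H_2}$ let $Z=\{(\check m,\omega\setminus\{m\}):m<\omega\}$, and consider the $\Delta_0$ formula
$$\varphi(x,y):\qquad y\in Z\wedge(x\in\omega\to x\in y).$$
For each name $x$, at most one $m<\omega$ has $\|x=\check m\|\ne0$. So $\|\varphi(x,\check n)\|=\omega\setminus\{n\}$ for all large $n$. Hence $\|\forall x\exists y\,\varphi\|=1$.

Suppose $f$ is a $\varphi$-chain with value $b\ne0$. For each $n\ge1$, exactly one $m_n$ satisfies $b\wedge\|f(\check n)=\check m_n\|\ne0$. Therefore
$$b\le\|f(\check n)=\check m_n\|\wedge(\omega\setminus\{m_n\}),$$
and $m_1<m_2<\cdots$. So $b$ omits infinitely many points, although it is cofinite. This contradiction shows that this instance of $\Sigma_1$-DC has value $0$. ∎

## 5. Proof of Theorem 1(c)

### 5.1. A classical ground model

Reflection is known to fail in some models of ZFC⁻ [2, 3]. We need a failure for a $\Delta_0$ relation in a model with long free families, so we give a direct construction. Supports that are well-founded subtrees go back to Jensen's model of countable choice without DC, and are also used in [2, 3]. The forcing is a variant of Stewart's forcing for adding a Kurepa tree.

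**Proposition 10.** In a generic extension of $L$ there is a transitive model $M$ of $\mathrm{ZFC}^-+\neg\Pi_2$-Refl of height $\omega_3^L$.

*Proof.* **The forcing.** Work in $L$. Let $\kappa=\omega_3$ and $T=\kappa^{<\omega}$. A *subtree* is a nonempty subset of $T$ closed under initial segments, and *small* means of size less than $\kappa$. Every node has $\kappa$ immediate successors, so a level-by-level construction gives:

**(E)** Let $U\subseteq U'$ be small subtrees, and let $Z\subseteq T$ be small. Every isomorphism of $U$ onto a subtree extends to an automorphism of $T$ that sends $U'\setminus U$ outside $Z$.

A condition $p$ consists of:

- an ordinal $0<\delta_p<\omega_1$;
- a countable subtree $D_p$ without terminal nodes;
- functions $b^p_t:\delta_p\to2^{|t|}$ for $t\in D_p$, such that $b^p_s(\alpha)=b^p_t(\alpha){\restriction}|s|$ whenever $s\subseteq t$.

Here $2^{|t|}$ is the set of binary strings of the same length as $t$. The *trace* of $p$ is $\operatorname{tr}(p)=\{b_t^p:t\in D_p\}$. Put $q\le p$ if $\delta_q\ge\delta_p$, $D_q\supseteq D_p$, and
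$$b^q_t{\restriction}\delta_p=b_t^p\quad(t\in D_p),\qquad b_t^q{\restriction}\delta_p\in\operatorname{tr}(p)\quad(t\in D_q).$$

The forcing is $\sigma$-closed, by taking unions. Two conditions with the same $\delta$ and the same trace are compatible if they agree on their common nodes. So CH and the $\Delta$-system lemma give the $\omega_2$-chain condition, and cofinalities are preserved.

Automorphisms of $T$ act on conditions by relabelling nodes. The compatibility criterion gives:

**(C)** If $\pi$ fixes a subtree $S$ pointwise and sends $D_p\setminus S$ outside $D_p$, then $p$ and $\pi p$ are compatible.

Any countable subtree $D\supseteq D_p$ without terminal nodes has a retraction $r$ onto $D_p$ preserving length and order. Setting $b_t=b^p_{r(t)}$ extends $p$ to $D$. We can also increase $\delta_p$ by appending arbitrary coherent values. So a generic $G$ gives pairwise distinct functions $b_t:\omega_1\to2^{|t|}$, for $t\in T$. Let
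$$W=\{b_t{\restriction}\alpha:t\in T,\ \alpha<\omega_1\}\subseteq L_{\omega_1}.$$
Call a function on $\omega_1$ *good* if all its proper initial segments belong to $W$.

**The only good functions in $L[G]$ are the $b_t$.** Suppose $p_0$ forces that $\dot c$ is good and differs from every $b_t$. Using $\sigma$-closure, choose $p_{n+1}\le p_n$ forcing that $\dot c$ differs from $b_t$ below $\delta_{p_{n+1}}$, for every $t\in D_{p_n}$. The union $q$ of these conditions forces $\dot c{\restriction}\delta_q\notin\operatorname{tr}(q)$. But $q$ also forces that every member of $W$ with domain $\delta_q$ lies in $\operatorname{tr}(q)$. This is a contradiction.

**The model.** A *support* is a small well-founded subtree in $L$. A support $S$ *supports* a forcing name $\tau$ if $\Vdash\pi\tau=\tau$ for every automorphism $\pi\in L$ fixing $S$ pointwise. Put
$$M=\bigcup\{L_\kappa[\dot A^G]:\dot A\text{ is a supported name for a subset of }\omega_2\}.$$
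Automorphisms permute the supported names, so $M$ has an invariant name $\dot M$.

Each $L_\kappa[A]$ in this union is a transitive model of ZFC⁻ containing $A$. The union is directed, since the union of two supports is a support. The model $M$ contains $W$, whose code is supported by $\{\emptyset\}$. It also contains each $b_t$, whose code is supported by the initial segments of $t$.

Every member of $L_\kappa[A]$ is definable from $A$ and an ordinal. It therefore has a name supported by any support of $\dot A$.

To see that $M\models\mathrm{ZFC}^-$, it remains to check Separation and Collection. Let $a\neq\emptyset$ and a parameter $z$ belong to $L_\kappa[A]$, where $\dot A$ is supported by $S$. Choose a surjection $f:\omega_2\to a$ in $L_\kappa[A]$, and names $\dot f,\dot z$ supported by $S$.

**Separation.** The set $\{i<\omega_2:M\models\varphi(f(i),z)\}$ has a name supported by $S$. So it belongs to $M$, as does its image under $f$.

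**Collection.** Suppose $M\models\forall x\in a\,\exists y\,\varphi(x,y,z)$. Work in $L$. For $i<\omega_2$, consider the conditions $q$ for which some supported name $\dot A_{i,q}$ satisfies
$$q\Vdash\exists y\in L_\kappa[\dot A_{i,q}]\ \ \dot M\models\varphi(\dot f(i),y,\dot z).\tag{3}$$
Choose a maximal antichain $Q_i$ among these conditions. For $q\in Q_i$ choose $\dot A_{i,q}$ and a support $S_{i,q}$ for it. Then $|Q_i|\le\omega_1$, and by our supposition $G$ meets each $Q_i$.

By (E), choose automorphisms $\pi_{i,q,\xi}$ fixing $S$ pointwise, for $i<\omega_2$, $q\in Q_i$ and $\xi<\omega_1$, such that the sets
$$\pi_{i,q,\xi}\big[(S_{i,q}\cup D_q)\setminus S\big]$$
are pairwise disjoint. Let $S^*$ be the union of $S$ and all the trees $\pi_{i,q,\xi}[S_{i,q}]$. It is small. An infinite branch through it would leave $S$ and then stay in one of these well-founded trees, which is impossible. So $S^*$ is a support. It supports a name for a set $A^*\subseteq\omega_2$ coding all the sets named by the $\pi_{i,q,\xi}\dot A_{i,q}$.

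We claim that $\{\pi_{i,q,\xi}\,q:\xi<\omega_1\}$ is predense below $q$. Given $r\le q$, choose $\xi$ such that $\pi_{i,q,\xi}[D_q\setminus S]$ misses the countable set $D_r$. By (E), some automorphism $\pi$ agrees with $\pi_{i,q,\xi}$ on $S\cup D_q$ and sends $D_r\setminus S$ outside $D_r$. By (C), $r$ is compatible with $\pi r$, and $\pi r\le\pi_{i,q,\xi}\,q$. This proves the claim.

Thus, for each $i$, some $\pi_{i,q,\xi}\,q$ belongs to $G$. Applying that automorphism to (3) shows that $f(i)$ has a witness in $L_\kappa[A^*]$. Since $\kappa$ is regular, a single set $L_\gamma[A^*]\in M$ contains witnesses for all $i$.

**Failure of reflection.** Suppose $\dot A$ is supported by $S$ and $b_t\in L_\kappa[A]$. We claim that $t\in S$. Some $p$ with $t\in D_p$ forces $\dot b_t=\tau$, where $\tau$ is supported by $S$. If $t\notin S$, take $\pi$ as in (C). A common extension of $p$ and $\pi p$ forces $\dot b_t=\dot b_{\pi t}$, although $\pi t\neq t$. This proves the claim.

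Let $\varphi(x,y)$ say: if $x$ is good, then $y$ is good and $x(\alpha)\subsetneq y(\alpha)$ for all $\alpha<\omega_1$. This is $\Delta_0$ in $W$ and $\omega_1$. We have $\varphi(b_s,b_t)$ exactly when $s\subsetneq t$, so $M\models\forall x\exists y\,\varphi$.

Suppose $B\in L_\kappa[A]$ contains $b_\emptyset$ and satisfies $\forall x\in B\,\exists y\in B\,\varphi$. Then $\{t:b_t\in B\}$ is a nonempty subset of $S$ with no maximal node. This is impossible, because $S$ has a rank function in $L$. ∎

### 5.2. Transferring the failure

Take $M$ from Proposition 10, and let $H=H_1$. By Lemma 7 and Proposition 8,
$$M^H\models\mathrm{IZF}^-+V=L.$$
Fix a $\Delta_0$ formula $\varphi(x,y,z)$ and $z,A\in M$ such that $M\models\forall x\exists y\,\varphi$, but no superset of $A$ in $M$ reflects this statement.

For each name $x$ define $x^\infty=\{u^\infty:(u,h)\in x,\ h\ne0\}\in M$. Thus $\check a^\infty=a$. Inside $M^H$, define $\approx$ by
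$$x\approx y\ \leftrightarrow\ \forall u\in x\,\neg\neg\exists v\in y\,(u\approx v)\ \wedge\ \forall v\in y\,\neg\neg\exists u\in x\,(u\approx v).$$
On each transitive set $N$ this equivalence has exactly one solution. It exists by $\Sigma$ recursion for $x\mapsto\{y\in N:x\approx y\}$, and it is unique by $\in$-induction.

For a $\Delta_0$ formula $\chi$, obtain $\chi^*$ by the following replacements:

- $x=y$ becomes $x\approx y$;
- $x\in y$ becomes $\neg\neg\exists v\in y\,(x\approx v)$;
- each quantifier $\exists v\in y$ becomes $\neg\neg\exists v\in y$.

Then $\chi^*$ is equivalent to a $\Sigma_1$ formula. One quantifies existentially over a transitive set containing the arguments, and over the solution $\approx$ on that set.

We claim that
$$\|\chi^*(\vec x)\|=\begin{cases}1&\text{if }M\models\chi(\vec x^{\,\infty}),\\0&\text{otherwise.}\end{cases}\tag{4}$$
Recall that $\neg h=0$ for $h\ne0$. So, on a matrix with values in $\{0,1\}$, the quantifiers $\forall u\in x$ and $\neg\neg\exists u\in x$ act as classical quantifiers over those $u$ with $(u,h)\in x$ for some $h\ne0$. This proves (4) for $\approx$ by induction on names, and then for all $\chi$ by induction on formulas.

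By (4), using check names as witnesses, $M^H\models\forall u\exists v\,\varphi^*(u,v,\check z)$. Write $\varphi^*$ as $\exists w\,\psi$ with $\psi\in\Delta_0$. By Collection, $M^H$ satisfies the $\Pi_2$ statement
$$\forall x\exists y\,\forall u\in x\,\exists v,w\in y\ \psi(u,v,w,\check z).\tag{5}$$
Suppose that, with value $b\ne0$, a set $B$ with $\check A\in B$ reflects (5). Let $C$ name $\bigcup B$. Then
$$b\le\|\check A\subseteq C\ \wedge\ \forall u\in C\,\exists v\in C\,\varphi^*(u,v,\check z)\|.$$

For $a\in A$ we get $\|\exists v\in C\,(\check a\approx v)\|\ne0$, so $a\in C^\infty$ by (4). If $(u,h)\in C$ and $h\ne0$, then $b\wedge h\ne0$. So some $(v,h')\in C$ with $h'\ne0$ has $\|\varphi^*(u,v,\check z)\|\ne0$, and (4) gives $\varphi(u^\infty,v^\infty,z)$.

Thus $C^\infty\in M$ is a superset of $A$ that reflects $\forall x\exists y\,\varphi$, a contradiction. The instance of $\Pi_2$-Refl for (5) therefore has value $0$. Consistency is absolute between $V$, $L$ and their generic extensions, so Theorem 1(c) follows. ∎

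## 6. Proof of Theorem 2

Now let $H$ be arbitrary, and let $x$ be a name. Lemma 6 recovers a subset only up to $\ell$. We combine that information with the part of $x$ that is constructible when $\ell$ holds.

We first note that, for all large $\kappa$,
$$\|\ell\wedge x\in L\|\le\|x\in L_{\check\kappa}\|.\tag{6}$$
Indeed, $\|x\in L\|$ is the join of the values $\|\alpha\in\mathrm{Ord}\wedge x\in L_\alpha\|$ over some set of names $\alpha$. If $\kappa$ exceeds their ranks, then $\|\check\kappa\in\alpha\|=0$, by the induction used for (iii) in Proposition 9. Under $\ell$ the ordinals are linearly ordered, so $\alpha\subseteq\check\kappa$. This proves (6).

Choose an infinite cardinal $\kappa$ satisfying (6) and large enough for the representation (2). Fix a constructible bijection $c:\kappa\to L_\kappa$ and a free family $\xi$ indexed by $2\times\kappa$. **Argue in $V^H$, assuming $\ell\to x\in L$.** By (6), $\ell\to x\in L_\kappa$.

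Let
$$Y=\{s\subseteq\kappa:(s\text{ is inhabited}\to\ell)\ \wedge\ (\ell\to s\text{ is a singleton})\}.$$
Members of $Y$ are subsingletons. If $s\subseteq s'$ are both in $Y$, then $s=s'$: any $k\in s'$ makes $\ell$ true, and then both sets are singletons.

By (F1) and (F2), each $s\in Y$ satisfies
$$s=\{k\in\kappa:L_{\xi_{(1,k)}}=P_{\{1\}\times s}\}.$$
So $Y\subseteq L$. Since $Y$ is $\Delta_0$-definable from $\kappa$ and $\Omega$, we get $Y\in L$.

**The set $\kappa\times Y$ is coded.** Put
$$e(i,s)=\gamma\big(\{\{(0,i)\}|p:p\in\Omega\}\cup\{\{1\}\times s\}\big).$$
Suppose $L_{e(i,s)}\subseteq L_{e(i',s')}$. As in Lemma 5, $i=i'\vee\ell$. Now apply Lemma 4 to $\{1\}\times s$. If this set is inhabited, then $\ell$ holds. In each of the other cases $s\subseteq s'$, so $s=s'$. This proves the claim.

Using a constructible bijection of $\kappa^3$ with $\kappa$, we see that $\kappa^3\times Y$ is coded too.

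**Recovering $x$.** Put
$$d(s)=\bigcup_{k\in s}c(k),\qquad s_i=\{k\in\kappa:\ell\wedge c(k)=x_i\}.$$
Always $d(s_i)\subseteq x_i$. Also $s_i\in Y$ if and only if $\ell\to x_i\in L_\kappa$, and in that case $\ell\to d(s_i)=x_i$. In particular $s_0\in Y$. By Lemma 6,
$$U=\{(\beta,i,j,s)\in\kappa^3\times Y:((\beta,i,j)\in R\wedge s=s_i)\vee\ell\}\in L.$$
By $\Sigma$ recursion on $\alpha$, define for $j\in\kappa$ and $s\in Y$
$$F(\alpha,j,s)=d(s)\cup\{F(\beta,i,s'):\beta\in\alpha,\ (\beta,i,j,s')\in U,\ \ell\to d(s')\in d(s)\}.$$
If $\ell$ holds, induction on $\alpha$ gives $F(\alpha,j,s)=d(s)$.

We prove by induction on $r_j$ that
$$s_j\in Y\ \to\ F(r_j,j,s_j)=x_j.\tag{7}$$
By the preceding remarks, (7) holds if $\ell$ does.

For the inclusion $\subseteq$, we know that $d(s_j)\subseteq x_j$. Consider a member $F(\beta,i,s')$ of the second part. By the definition of $U$, either $\ell$ holds, and we are done, or $(\beta,i,j)\in R$ and $s'=s_i\in Y$. In the latter case $\beta=r_i$, and the induction hypothesis gives $F(\beta,i,s')=x_i\in x_j$.

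For the inclusion $\supseteq$, let $(r_i,i,j)\in R$. If $\ell$ holds, then $x_i\in x_j\in L_\kappa$. Hence $s_i\in Y$, and $\ell\to d(s_i)\in d(s_j)$. So $x_i=F(r_i,i,s_i)\in F(r_j,j,s_j)$. This proves (7).

All parameters of the recursion belong to $L$, as do $r_0$ and $s_0$. Therefore $x=F(r_0,0,s_0)\in L$. The converse implication of the theorem is trivial.

**The consequences.** Under $\ell$ we have ZF, so every ordinal is in $L$. The equivalence therefore gives $\mathrm{Ord}\subseteq L$ outright. Under $\neg\ell$ it gives $V=L$. Finally, if $a\notin L$ in the ground model, then (6) gives $\|\ell\wedge\check a\in L\|=0$, so $\|V=L\|\le\|\neg\ell\|$. ∎

## 7. Proof of Theorem 3

We use a two-node Kripke model, obtained by gluing a root below a countable model. This is a form of the Freyd cover, in the style of Friedman and Ščedrov [1]. The point is that Bounding already fails there for a $\Delta_0$ formula.

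Fix a finite fragment of $\mathrm{IZF_{Rep}}$. By reflection, choose a countable transitive model $E$ of a sufficiently large finite fragment of ZF. For $a\in E$ define recursively
$$K_a=\Big\{(X,a):X\subseteq\bigcup_{b\in a}K_b\Big\},\qquad K=\bigcup_{a\in E}K_a.$$
Write $x=(x_0,x_1)$ for $x\in K$. The upper node carries $E$, the root carries $K$, and the transition map is $x\mapsto x_1$. At the root, equality is identity and $y\in x$ means $y\in x_0$. In this section $\check a=(\{\check b:b\in a\},a)$ for $a\in E$.

**The root forces the given fragment.** The upper node satisfies it by the choice of $E$. At the root, Extensionality is immediate, and $\in$-Induction follows by induction on the rank of $x_1$. The following elements witness the other axioms except Replacement.

| Axiom | Witness |
|---|---|
| Empty Set, Infinity | $\check\emptyset$, $\check\omega$ |
| Pairing | $(\{x,y\},\{x_1,y_1\})$ |
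| Union | $(\bigcup_{y\in x_0}y_0,\ \bigcup x_1)$ |
| Power Set | $(\{y\in K:y_0\subseteq x_0,\ y_1\subseteq x_1\},\ \mathcal P(x_1)^E)$ |
| Separation | $(\{y\in x_0:\text{the root forces }\varphi(y)\},\ \{b\in x_1:E\models\varphi(b)\})$ |

For Replacement, suppose the root forces $\forall u\in x\,\exists!v\,\varphi(u,v)$. Let $a\in E$ be the image of $x_1$ given by Replacement in $E$. For $u\in x_0$, let $v(u)$ be the witness at the root. Persistence and uniqueness in $E$ give $v(u)_1\in a$. So $(\{v(u):u\in x_0\},a)$ is the required image.

**Failure of $\Delta_0$ Bounding.** Let $g:\omega\to\mathrm{Ord}\cap E$ be a bijection, and put
$$t=(\emptyset,1),\qquad w=\big(\{\langle m,k\rangle^\vee:g(m)<g(k)\},\ \omega\times\omega\big).$$
The statement $0\in t$ is forced at the upper node but not at the root. Let $\varphi(n,y)$ be the conjunction of
$$0\in t\ \vee\ \exists u\,(\langle n,u\rangle\in y)$$
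and
$$\forall\langle k,u\rangle\in y\ \forall m\in\omega\ \Big(\langle m,k\rangle\in w\to\big(0\in t\vee\exists v\in u\,(\langle m,v\rangle\in y)\big)\Big).$$
With the usual bounds for components of pairs, $\varphi$ is a $\Delta_0$ formula with parameters $t,w,\omega$. The formula itself does not depend on the fragment.

At the upper node $\varphi$ always holds. The root forces $\varphi(\check n,y)$ for
$$y=\big(\{\langle k,g(k)\rangle^\vee:g(k)\le g(n)\},\ \omega\times(g(n)+1)\big)\in K.$$
So the root forces $\forall n\in\omega\,\exists y\,\varphi(n,y)$.

Now let $y$ be any element for which the root forces $\varphi(\check n,y)$. By the second conjunct and induction on $g(k)$, whenever the root forces $\langle\check k,u\rangle\in y$ we have $\operatorname{rank}(u_1)\ge g(k)$. By the first conjunct, $\operatorname{rank}(y_1)>g(n)$.

A bounding set $B$ at the root would therefore satisfy $\operatorname{rank}(B_1)>g(n)$ for every $n$. This is impossible, since $B_1\in E$. Hence no finite fragment of $\mathrm{IZF_{Rep}}$ proves this instance of $\Delta_0$ Bounding, provided ZF is consistent. ∎
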